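\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sP}{\mathscr P}

\title{ASEP($q,j$) and ASIP($q,k$) converge to the KPZ equation\\
at every spin and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
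\maketitle

\begin{abstract}
We construct the inclusion process ASIP($q,k$) on $\Z$ and prove its
convergence to the KPZ equation, which answers two questions of Corwin, Shen
and Tsai. The same proof covers ASEP($q,j$). In both models the spin and the
density may vary with $q$, subject to one explicit condition that is necessary
and sufficient. The initial data may converge to any measure for which the
stochastic heat equation has a global solution.
\end{abstract}

\section{Introduction}

This paper determines when the exclusion process ASEP($q,j$) of \cite{CGRS1}
and the inclusion process ASIP($q,k$) of \cite{CGRS2} approximate the KPZ
equation
\[
 \partial_T H=\tfrac12\partial_X^2H+\tfrac12(\partial_XH)^2+\dot W ,
\]
driven by space-time white noise $\dot W$. We use the Cole--Hopf solution
$H=\log\sZ$, in which $\sZ$ solves the stochastic heat equation (SHE)
\[
 \partial_T\sZ=\tfrac12\partial_X^2\sZ+\sZ\dot W .
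\]

Bertini and Giacomin \cite{BG} derived this equation from ASEP near
equilibrium by means of G\"artner's transform \cite{Gar}. Step initial data
were added in \cite{ACQ} and non-simple exclusion in \cite{DT}. Corwin, Shen
and Tsai \cite{CST} found the transform for ASEP($q,j$). They proved
convergence for fixed $j$, at density $j$, from near equilibrium and step
initial data. They also found the transform for ASIP($q,k$), and asked whether
that process can be constructed on $\Z$ and whether it converges to the KPZ
equation \cite[Questions 1 and 2]{CST}. Later work includes the joint
convergence of coupled exclusion processes, ASEP($q,j$) among them \cite{Par},
the stochastic six vertex model and its higher spin version \cite{CGST,Lin},
and a treatment of ASEP on the circle by regularity structures \cite{HMW}. In
all of these theorems the occupation variables are bounded.

Two recent papers remove this restriction in equilibrium. Gabriel \cite{Gab}
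uses energy solutions to treat the classical weakly asymmetric inclusion
process, started from a product invariant measure. That model is different
from ASIP($q,k$). Banerjee, Budhiraja and Rudzis \cite{BBR} treat Brownian
particles with asymmetric collisions through a mollified G\"artner transform.
Infinite systems with rapidly growing rates were constructed in
\cite{BRSS,AAJ} in the attractive case. The rates of ASIP($q,k$) grow
exponentially in the occupation variables, and the process is not attractive.
To our knowledge, both questions of \cite{CST} have remained open.

We answer both affirmatively, and we extend the main theorem of \cite{CST} to
the full range of parameters and initial data. The proof does not use a
pointwise bound on the quadratic variation of the transform. It rests on a
second moment estimate that is uniform over initial configurations. This
uniformity lets us deduce all higher moments from it.

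\subsection{The models and the main results}

Let $q=e^{-\delta}\in(0,1)$ and $[n]=(q^{-n}-q^n)/(q^{-1}-q)$. As noted in
\cite{CST}, the two models form one family. We put $\theta=-2j$ with
$2j\in\{1,2,\dots\}$ for ASEP($q,j$), and $\theta=2k>0$ for ASIP($q,k$).

\begin{definition}\label{def:model}
A \emph{height function} is a map $h:\Z\to\R$ whose increments
$\eta(x)=h(x)-h(x-1)$ are nonnegative integers, at most $2j$ in the case of
ASEP($q,j$). When $(\eta(x),\eta(x+1))=(n,m)$, the height $h(x)$ decreases by
one at rate $c^+$ and increases by one at rate $c^-$, where
\begin{equation}\label{e:rates}
 c^+=\frac{q^{n-m+\theta-1}[n][\theta+m]}{2[\theta]},\qquad
 c^-=\frac{q^{n-m-\theta+1}[\theta+n][m]}{2[\theta]} .
\end{equation}
These moves carry a particle from $x$ to $x+1$ and from $x+1$ to $x$,
respectively. To make this precise, take independent Poisson processes
$\mathcal N_x^\pm$ of unit intensity on $(0,\infty)^2$. A \emph{solution} is an
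adapted process $h_t$ with c\`adl\`ag coordinates such that $h(x)$ moves by
$\mp1$ exactly at those times $t$ for which $\mathcal N_x^\pm$ has a point
$(t,y)$ with $y<c^\pm$, the rate being evaluated at $t-$.
\end{definition}

Let $\Omega$ be the set of height functions with
\begin{equation}\label{e:Omega}
 \liminf_{x\to-\infty}\Big|\frac{h(x)}{x}\Big|<\infty,\qquad
 \sum_{x\ge0}\frac{u^x}{x!}\,q^{-2h(x)}<\infty\quad\text{for all }u>0 .
\end{equation}
It contains every configuration of finite upper density. Call a solution
\emph{regular} if the series in \eqref{e:Omega} still converges when
$q^{-2h(x)}$ is replaced by $\E\sup_{s\le t}q^{-2h_s(x)}$, for every $t$.

\begin{theorem}\label{thm:exist}
For all $q,\theta$ and $h_0\in\Omega$ there is a pathwise unique regular
solution. It is a Markov process on $\Omega$. Moreover, let $h^{a,b}$ be the
finite system in which only the heights at $a<x<b$ move. For every $x$ and
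$t$, the probability that $h^{a,b}(x)$ and $h(x)$ agree on $[0,t]$ tends to
one as $a\to-\infty$ and $b\to\infty$.
\end{theorem}

Fix a density $\rho\in(0,2j)$ for ASEP($q,j$), or $\rho>0$ for ASIP($q,k$), and
set
\begin{equation}\label{e:const}
\begin{gathered}
 D=\cosh(\delta(\theta+2\rho)),\qquad v=\tanh(\delta(\theta+2\rho)),\\
 \nu=1-\frac{\cosh(\delta\theta)}{D},\qquad
 \e=\frac{2\nu\cosh(\delta(\theta+1))}{[\theta]}>0 .
\end{gathered}
\end{equation}
The G\"artner transform and its rescaling are
\begin{equation}\label{e:Z}
 Z_t(x)=q^{-2(h_{t/D}(x)-\rho x)}e^{-\nu t},\qquad
 \cZ^\e_T(X)=Z_{\e^{-2}T}\big(\e^{-1}X-v\e^{-2}T\big).
\end{equation}
Functions on $\Z$ are always extended to $\R$ by linear interpolation. Let
$\bar\rho=\rho\wedge(2j-\rho)$ for ASEP($q,j$) and $\bar\rho=\rho$ for
ASIP($q,k$). Convergence is governed by the single number
\begin{equation}\label{e:sigma}
 \sigma=\e/\lambda,\qquad\text{where }\lambda=1-q^{2\bar\rho}.
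\end{equation}

We consider an arbitrary sequence of parameters $(q,\theta,\rho)$ and of random
initial data $h_0\in\Omega$, independent of the Poisson processes. Its index is
suppressed, all limits are taken along it, and $\Rightarrow$ means convergence
in law.

\begin{definition}\label{def:adm}
The initial data are \emph{admissible with limit $\mu$}, a random Radon measure
on $\R$, if
\begin{enumerate}
\item[(i)] $\mu^\e:=\e\sum_xZ_0(x)\delta_{\e x}\Rightarrow\mu$ in the vague
topology;
\item[(ii)] for each integer $T\ge1$, the sequence $\E[\cZ^\e_T(0)\,|\,h_0]$
is tight.
\end{enumerate}
\end{definition}

The expectation in (ii) is an explicit heat kernel average of $Z_0$, see
Proposition~\ref{prop:HC}. By \eqref{e:hk2} below, (ii) holds as soon as
$\sigma\to0$ and $\int e^{-a|X|}\mu^\e(dX)$ is tight for some $a$.

Let $\sP_T$ be the Gaussian density of variance $T$, and let $\mu\ge0$ satisfy
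\begin{equation}\label{e:growth}
 \int e^{-aX^2}\mu(dX)<\infty\qquad\text{for all }a>0 .
\end{equation}
This says that $\sP_T*\mu$ is finite for all $T$. The solution of the SHE from
$\mu$ is the unique adapted field with
\begin{equation}\label{e:mild}
 \sZ_T=\sP_T*\mu+\int_0^T\sP_{T-S}*(\sZ_S\,dW_S)
\end{equation}
and $\|\sZ_T(X)\|_2\le C\sP_T*\mu(X)$ for bounded $T$; see \cite{CD} and the end
of Section~\ref{sec:limit}. Here $\|\cdot\|_n$ is the $L^n(\P)$ norm. A random
$\mu$ is taken independent of $W$. We give $C(\R)$ the locally uniform
topology.

\begin{theorem}\label{thm:main}
Suppose that $\sigma\to0$ and that the initial data are admissible with limit
$\mu$. Then $\mu$ satisfies \eqref{e:growth} almost surely, and
\[
 \cZ^\e\Rightarrow\sZ\qquad\text{in }D([T_0,\infty),C(\R))
 \text{ for every }T_0>0,
\]
where $\sZ$ solves the SHE from $\mu$. If in addition $\cZ^\e_0$ converges in
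law in $C(\R)$, then one may take $T_0=0$.
\end{theorem}

If $\mu\ne0$, then $\sZ$ is strictly positive at positive times \cite{CH}, so
$\log\cZ^\e$ converges to the Cole--Hopf solution. The hypotheses are sharp in
the following sense.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Suppose that $\cZ^\e_T\Rightarrow\sZ_T$ in $C(\R)$ for some $T>0$,
where $\sZ$ solves the SHE from a measure $\mu$ with $\P(\mu\neq0)>0$. Then
$\sigma\to0$.
\item[(b)] Let $\theta,\rho$ be fixed, let $q\to1$, and let the initial
occupation variables be bounded by a constant, as they always are for
ASEP($q,j$). If $\cZ^\e$ converges in law in $D([T_0,\infty),C(\R))$ for every
$T_0>0$, to any limit, then the initial data are admissible.
\end{enumerate}
\end{theorem}

We do not claim that admissibility is necessary outside the setting of (b).

\begin{remark}
By \eqref{e:sigma2} below, the condition $\sigma\to0$ takes the following forms.
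\begin{center}
\begin{tabular}{ll}
\hline
either model, spin and density fixed & $q\to1$\\
ASEP($q,j$), $j$ fixed, $\rho$ arbitrary & $q\to1$\\
ASEP($q,j$), $j$ arbitrary, $\rho=j$ & $(1-q)q^{-2j}\to0$\\
ASIP($q,k$), $k$ bounded above, $\rho$ arbitrary & $(1-q)(1+\rho/k)\to0$\\
ASIP($q,k$), $k\to\infty$, $\rho$ arbitrary & $q\to1$\\
\hline
\end{tabular}
\end{center}
For fixed $\theta,\rho$ we have $\e\sim4\delta^2\rho(\theta+\rho)/\theta$.
Taking $\rho=j$ gives $D=1$, $v=0$ and $\e\sim2j\delta^2$, which is the scaling
of \cite{CST}. Their near equilibrium data are admissible, and so are their step
data once the normalizing constant is absorbed into $h_0$. Thus
Theorem~\ref{thm:main} contains both of their theorems. For ASIP($q,k$) the
scaling exponents are the same, but $v>0$ at every density, so the moving frame
is needed.
\end{remark}

\begin{remark}
When $\sigma\to0$, every $\mu$ satisfying \eqref{e:growth} is the limit of
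admissible data. If $\mu$ has a density $f$ with $\log f$ Lipschitz, take
$h_0(x)=\lfloor\rho x+\frac1{2\delta}\log f(\e x)\rfloor$. This is eventually a
height function, because $\e/(2\delta)\le\sigma\bar\rho$. The general case
follows by truncation, smoothing and a diagonal argument.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

In the next two propositions, $\sigma\to0$ and the initial data are
deterministic and admissible with limit $\mu$.

\begin{proposition}\label{prop:tight}
The measure $\mu$ satisfies \eqref{e:growth}. For each $T_0>0$ the sequence
$\cZ^\e$ is tight in $D([T_0,\infty),C(\R))$, with continuous limit points. The
same holds for $T_0=0$ if $\cZ_0^\e$ converges in $C(\R)$. Every limit point
satisfies, for all $n$ and $\bar T$,
\begin{equation}\label{e:limitbound}
 \|\sZ_T(X)-\sP_T*\mu(X)\|_n\le C_{n,\bar T}\,T^{1/4}\,\sP_T*\mu(X),
 \qquad 0<T\le\bar T,\ X\in\R .
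\end{equation}
\end{proposition}

\begin{proposition}\label{prop:limit}
Every limit point of $\cZ^\e$ has the law of the solution of the SHE from $\mu$.
\end{proposition}

Together they prove Theorem~\ref{thm:main} for deterministic data. For random
data, any subsequence has a further one along which $\mu^\e$ and the countably
many variables in (ii) converge jointly in law. For the last assertion we
include $\cZ_0^\e$ in this list. By Skorokhod's representation we may assume
almost sure convergence. Since $\mu^\e$ determines $h_0$, almost every
realization is a deterministic admissible sequence. Conditioning on it and using
bounded convergence gives the theorem. \qed

\subsection{Outline}

Section~\ref{sec:SHE} computes the drift and the quadratic variation of $Z$.
Section~\ref{sec:tight} proves the moment estimates and tightness, and
Section~\ref{sec:limit} identifies the limit. Theorem~\ref{thm:sharp} is proved
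in Section~\ref{sec:sharp}. The construction of the dynamics is in
Section~\ref{sec:exist}; it uses nothing from the earlier sections except
formula \eqref{e:ratesab}.

\section{The microscopic SHE}\label{sec:SHE}

For ASEP($q,j$), the map $h(x)\mapsto h(-x)+2jx$ preserves the dynamics, since
\eqref{e:rates} is invariant under $(n,m)\mapsto(2j-m,2j-n)$. Combined with
$\rho\mapsto2j-\rho$, it sends $\cZ^\e_T(X)$ to $\cZ^\e_T(-X)$. We therefore
assume from now on that $\bar\rho=\rho$. Put
\[
 w=q^{2\rho}=1-\lambda,\qquad \gamma=q^{2\theta},\qquad r_\pm=\tfrac12(1\pm v).
\]
For functions on $\Z$ we write $f^+(x)=f(x+1)$, $(f,f')=\sum_xf(x)f'(x)$ and
\[
 \nabla^\pm f(x)=f(x\pm1)-f(x),\qquad \Pi f=\nabla^+f\,\nabla^-f,\qquad
 A=r_+\nabla^++r_-\nabla^- .
\]
Let $\xi_t$ be the random walk from $0$ with generator $A$, let
$p_t(y)=\P(\xi_t=y)$, and let $P_t=e^{tA}$. Adjoints are marked with a star. The
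$\sigma$-field $\F_t$ is generated by $h_0$ and the Poisson processes up to time
$t/D$. The initial data are deterministic unless stated otherwise.

Part (a) of the next proposition is the computation of \cite{CST}, written at a
general density.

\begin{proposition}\label{prop:HC}
\begin{enumerate}
\item[(a)] We have $dZ_t=AZ_t\,dt+dM_t$, where the $M(x)$ are martingales
without common jumps, and $\E[Z_t|\F_s]=P_{t-s}Z_s$. A jump multiplies one value
of $Z$ by $q^{\pm2}$.
\item[(b)] We have $d\langle M(x)\rangle_t=B[Z_t](x)\,dt$, where, for certain
constants $\alpha_\pm,\beta$,
\begin{equation}\label{e:B}
 B[f]=\e f^2+\alpha_+f\nabla^+f+\alpha_-f\nabla^-f+\beta\,\Pi f .
\end{equation}
\item[(c)] We have $1-q^2\le4\sigma$. If $\sigma\le\frac18$, then
$|\alpha_\pm|\le3\sigma$ and $|\beta|\le3\sigma/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In terms of $a=q^{2\eta(x)}$ and $b=q^{-2\eta(x+1)}$, the rates are
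\begin{equation}\label{e:ratesab}
 c^+=\frac{q^{-1}(1-a)(b-\gamma)}{2[\theta](q^{-1}-q)^2},\qquad
 c^-=\frac{q\,(\gamma^{-1}-a)(b-1)}{2[\theta](q^{-1}-q)^2}.
\end{equation}
Expanding, we find
\[
 (q^2-1)c^++(q^{-2}-1)c^-=\tfrac12q^{-\theta}b+\tfrac12q^\theta a-\cosh(\delta\theta).
\]
Now $a=wZ(x-1)/Z(x)$ and $b=w^{-1}Z(x+1)/Z(x)$, while
$q^{\mp(\theta+2\rho)}=2Dr_\pm$. Dividing by $D$ and subtracting $\nu$ gives the
drift in (a). By \eqref{e:C0} and \eqref{e:Gamma}, the expected total variation
of $Z(y)$ and of $M(y)$ on $[0,t]$ is summable in $y$ against $u^{|y|}/|y|!$ for
every $u$. Since $p_u(y)\le u^{|y|}/|y|!$, both $M(x)$ and
$s\mapsto P_{t-s}Z_s(x)$ are true martingales.

Similarly, the derivative of $\langle M(x)\rangle$ is
$Z(x)^2F(a,b)/(2[\theta]D)$, with
\[
 F(a,b)=q(1-a)(b-\gamma)+q^{-1}(\gamma^{-1}-a)(b-1).
\]
Put $\lambda'=1-\gamma w$ and $\ell=q+q^{-1}\gamma^{-1}$. Then
$F(w,w^{-1})=\lambda\lambda'\ell/w=2[\theta]D\e$, because
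$\lambda\lambda'/w=2q^\theta D\nu$ and $q^\theta\ell=2\cosh(\delta(\theta+1))$.
The expansion of $F$ about $(w,w^{-1})$ is \eqref{e:B}, with
\[
 \frac{\alpha_+}\e=\frac{q\lambda+q^{-1}\gamma^{-1}\lambda'}{\lambda\lambda'\ell},\qquad
 \frac{\alpha_-}\e=-\frac{w(q\lambda'+q^{-1}\lambda)}{\lambda\lambda'\ell},\qquad
 \frac\beta\e=-\frac{w(q+q^{-1})}{\lambda\lambda'\ell}.
\]
The same expression for $\e$ gives
\begin{equation}\label{e:sigma2}
 \sigma=(1-q^2)\,\frac{1-\gamma w}{1-\gamma}\cdot\frac{\gamma+q^{-2}}{1+\gamma w^2}.
\end{equation}
For ASIP($q,k$) both fractions are at least $1$. For ASEP($q,j$) we have
$\gamma\ge w^{-2}$, so they are at least $w/(1+w)$ and $1/(2w^2)$. Hence
$1-q^2\le4\sigma$. In both models $|\lambda'|\ge\lambda$, and the remaining
bounds follow from $\ell\ge q$ and $q^{-2}\le2$.
\end{proof}

Our only pointwise information on $Z$ is that $\eta\ge0$, that is,
\begin{equation}\label{e:onesided}
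 Z(x+1)\ge(1-\lambda)Z(x).
\end{equation}
Summing a geometric series, and using $|\nabla^+Z|\le\nabla^+Z+2\lambda Z$, we
deduce
\begin{equation}\label{e:mass}
 Z(x)\le2\lambda\sum_{0\le y\le1/\lambda}Z(x+y),\qquad
 \sum_{x\le y<x'}|\nabla^+Z(y)|\le4\lambda\sum_{x\le y\le x'+1/\lambda}Z(y).
\end{equation}
The gradient terms in \eqref{e:B} will be handled with three identities, each
checked by expanding:
\begin{align}
 2f\nabla^\pm f&=\nabla^\pm(f^2)-(\nabla^\pm f)^2,\label{e:id0}\\
 2fAf&=A(f^2)-r_+(\nabla^+f)^2-r_-(\nabla^-f)^2,\label{e:id1}\\
 f^+Af+fAf^+&=A(ff^+)+r_+(\Pi f)^++r_-\Pi f.\label{e:id2}
\end{align}

\begin{remark}
Identity \eqref{e:id2} is a local form of the heat kernel cancellation behind
the ``key estimate'' of \cite{BG,CST}. It exhibits $\Pi Z$ as part of the drift
of $ZZ^+$. We will need no iteration in $\beta$, which is large when $k$ is
small. The idea of controlling the quadratic variation through a closed equation
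for two-point functions appears, in the form of duality, in \cite{CGST}.
\end{remark}

\section{Moments and tightness, proof of Proposition~\ref{prop:tight}}
\label{sec:tight}

Throughout this section and the next, $\sigma\le\frac18$. Note that
$\e\le\sigma$. The constants $C,c$ do not depend on $(q,\theta,\rho)$.

\subsection{Heat kernel estimates}

Write $\bar y=y-vt$. Uniformly in $v\in[-1,1]$,
\begin{align}
 |p_t(y)-\sP_t(\bar y)|&\le C/t,\label{e:hk1}\\
 p_t(y)&\le C(1+t)^{-1/2}e^{Cb^2t-b|\bar y|}&&(0\le b\le1),\label{e:hk2}\\
 p_t(y)&\ge c\,t^{-1/2}e^{-C\bar y^2/t}&&(t\ge C,\ |\bar y|\le ct).\label{e:hk3}
\end{align}
Indeed, $\E e^{b(\xi_t-vt)}=\exp\{t(\cosh b-1+v(\sinh b-b))\}$, which is at most
$e^{Cb^2t}$ for bounded real $b$. Taking $b$ imaginary, Fourier inversion gives
\eqref{e:hk1}. Tilting by $e^{\pm b\xi_t}$ produces a walk of the same kind with
total rate between $e^{-1}$ and $e$, and \eqref{e:hk1} for that walk gives
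\eqref{e:hk2}. It also gives \eqref{e:hk3}, if the tilt is chosen to make the
mean equal to $y$.

A \emph{$K$-weight} on $[0,t]$ is a family $\phi_s=P^*_{t-s}\phi_t$, where
$\phi_t>0$ and $|\nabla^+\log\phi_t|\le K\lambda$. Every $\phi_s$ obeys the same
bound. With $\cD=\partial_s+A^*$ and $\psi=\phi^2$, we have $\cD\phi=0$ and
\begin{equation}\label{e:psi}
 |\nabla^\pm\psi|\le C_K\lambda\psi,\qquad
 0\le\cD\psi=r_+(\nabla^-\phi)^2+r_-(\nabla^+\phi)^2\le C_K\lambda^2\psi .
\end{equation}

\begin{lemma}\label{lem:bridge}
For a $K$-weight $\phi$ on $[0,t]$, any $s<t$ and any $f$,
\[
 \int_s^t\big(\phi_u^2,(P_{u-s}f)^2\big)\,du\le C_K\sqrt{t-s}\;(\phi_s,|f|)^2 .
\]
\end{lemma}

\begin{proof}
Run the walk with generator $A^*$ from $x$ during $[s,t]$, and bias its law by
the value of $\phi_t$ at its endpoint. Its position at time $u$ then has law
$\pi_x(z)=\phi_u(z)p_{u-s}(x-z)/\phi_s(x)$. The integrand equals
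$\sum_z(\sum_x\pi_x(z)\phi_s(x)f(x))^2$, which is at most
$(\phi_s,|f|)^2\sup_{x,z}\pi_x(z)$.

The biased walk is a Doob transform whose total jump rate is at least $e^{-K}$.
Its number of jumps $n$ therefore dominates a Poisson variable of mean
$e^{-K}(t-s)$. Given the numbers of left and right jumps, the jump times are
independent and uniform. The displacement at time $u$ is then a difference of
two independent binomial variables with success probability
$\kappa=(u-s)/(t-s)$, so its atoms are at most
$C((1+n)\kappa(1-\kappa))^{-1/2}$. Averaging over $n$ gives
\[
 \pi_x(z)\le C_K\Big(\frac{t-s}{(u-s)(t-u)}\Big)^{1/2},
\]
and it remains to integrate in $u$.
\end{proof}

\subsection{Moment estimates}

Admissibility controls distant mass only through its first moment, so we cut
that mass off. Let $R\ge2$ and $\Theta>0$. Let $\chi:\R\to[0,1]$ be smooth,
equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$, with
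$|\chi'|+|\chi''|\le C$. Put $\chi_s(x)=\chi(\e(x+vs))$ and
\[
 \zeta=\inf\Big\{s:\ \e\!\!\sum_{|\e(x+vs)|\le R+2}\!\!Z_s(x)>\Theta\Big\},
 \qquad
 U_s=\begin{cases}\chi_sZ_s,&s\le\zeta,\\P_{s-\zeta}U_\zeta,&s>\zeta.\end{cases}
\]
Then
\begin{equation}\label{e:dU}
 dU=(AU+\mathfrak e)\,ds+\one_{s\le\zeta}\,\chi\,dM,\qquad
 \mathfrak e=\one_{s<\zeta}\Big((\partial_s\chi-A\chi)Z
 -\sum_\pm r_\pm\nabla^\pm\chi\,\nabla^\pm Z\Big).
\end{equation}
Let $\psi$ be deterministic and $C^1$ in time. Up to time $\zeta$, It\^o's
formula and \eqref{e:id1}--\eqref{e:id2} show that, modulo martingale
increments,
\begin{align}
 d(\psi,U^2)&=\Big[(\cD\psi,U^2)-\sum_\pm r_\pm\big(\psi,(\nabla^\pm U)^2\big)
   +(\psi,\chi^2B[Z]+2U\mathfrak e)\Big]ds,\label{e:ito1}\\
 d(\psi,UU^+)&=\Big[(\cD\psi,UU^+)+(\psi+r_+\nabla^-\psi,\Pi U)
   +(\psi,U^+\mathfrak e+U\mathfrak e^+)\Big]ds.\label{e:ito2}
\end{align}

Given a $K$-weight $\phi$ on $[0,t]$, define
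\[
 N_s=(\phi_s,U_s),\qquad
 J_s=\int_0^{s\wedge\zeta}(\phi_u^2,\chi_u^2B[Z_u])\,du,
\]
\[
 \Lambda=\frac{\Theta}{\sigma\e}\,
 \sup\big\{\phi_s(x):s\le t,\ R-1\le|\e(x+vs)|\le R+2\big\}.
\]
The process $N_s-\int_0^s(\phi,\mathfrak e)\,du$ is a martingale with bracket
$J$. For fixed parameters, $N$ and $J$ are bounded on $[0,t]$ because of the
stopping.

The constant $\Lambda$ bounds all errors caused by the cutoff. Let
$\bar Z(x)=\max_{|y|\le1}Z(x+y)$. We claim that for $s<\zeta$,
\begin{equation}\label{e:errors}
\begin{gathered}
 (\phi,|\mathfrak e|)\le C\e^2\Lambda,\qquad
 (\phi^2,\bar Z|\mathfrak e|)\le C\e^3\Lambda^2,\\
 \big(\phi^2,|\chi^2B[Z]-B[U]|\big)\le C\sigma^2\e^2\Lambda^2 .
\end{gathered}
\end{equation}
To see this, let $\omega=\lambda\bar Z+|\nabla^+Z|+|\nabla^-Z|$ on the sites with
$R-\e\le|\e(x+vs)|\le R+1+\e$, and $\omega=0$ elsewhere. Since
$|\nabla^\pm\chi_s|\le C\e$ and $|\partial_s\chi_s-A\chi_s|\le C\e^2$, we have
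$|\mathfrak e|\le C\e\omega$. By Proposition~\ref{prop:HC}(c) we also have
$|\chi^2B[Z]-B[U]|\le C\sigma^2\bar Z\omega$. By \eqref{e:mass} and the
definition of $\zeta$, $(\phi,\omega)\le C\e\Lambda$, and
$\phi\bar Z\le2\e\Lambda$ where $\omega\neq0$. This proves \eqref{e:errors}.

Also, for $s<\zeta$,
\begin{equation}\label{e:sup}
 \sup_x\phi_s(x)U_s(x)\le C_K\lambda(N_s+\Lambda).
\end{equation}
Indeed, \eqref{e:mass} bounds $\phi U$ by $C_K\lambda N$ where
$|\e(x+vs)|\le R-\sigma$, and by $2\e\Lambda$ elsewhere. Since a jump changes $Z$
by a factor of at most $2$, \eqref{e:sup} also holds at $s=\zeta$ if $\zeta>0$.

\begin{lemma}\label{lem:second}
There are $\kappa_0,C>0$, depending only on $K$, with the following property. If
$0\le t_1\le t_2\le t$ and $\kappa:=\sigma+\e\sqrt{t_2-t_1}\le\kappa_0$, then
\[
 \E[J_{t_2}-J_{t_1}\,|\,\F_{t_1}]\le C\kappa\,(N_{t_1}+\Lambda)^2 .
\]
\end{lemma}

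\begin{proof}
It suffices to work on $\{t_1<\zeta\}$. Write $\E'$ for the conditional
expectation, $\tau=t_2\wedge\zeta$, $\psi=\phi^2$, and
\[
 \mathcal B=\E'(J_{t_2}-J_{t_1}),\qquad
 \mathcal V=\E'\!\int_{t_1}^\tau(\psi,U^2)\,ds,\qquad
 \mathcal E=\sum_\pm\E'\!\int_{t_1}^\tau\big(\psi,(\nabla^\pm U)^2\big)\,ds .
\]
Put $I=(N_{t_1}+\Lambda)^2+\mathcal B$. We have $\E'N_\tau^2\le CI$ by
\eqref{e:errors}, so \eqref{e:sup} yields
\begin{equation}\label{e:ends}
 (\psi_{t_1},U_{t_1}^2)+\E'(\psi_\tau,U_\tau^2)\le C\lambda I .
\end{equation}
The mild form of \eqref{e:dU} is
\[
 U_u=P_{u-t_1}U_{t_1}+\int_{t_1}^uP_{u-s}\mathfrak e_s\,ds
 +\int_{t_1}^{u\wedge\zeta}P_{u-s}(\chi_s\,dM_s).
\]
We apply Lemma~\ref{lem:bridge}, with final time $t_2$, to each term. For the
second we use Minkowski's inequality and \eqref{e:errors}. For the third we use
the orthogonality of the $M(x)$ and take $f=\one_{\{x\}}$. The result is
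\begin{equation}\label{e:V}
 \mathcal V\le C\sqrt{t_2-t_1}\;I .
\end{equation}

Now integrate \eqref{e:ito1}, \eqref{e:ito2} and \eqref{e:id0} over
$[t_1,\tau]$, the last one against $\psi$. Using \eqref{e:psi},
\eqref{e:errors} and \eqref{e:ends}, we obtain in turn
\begin{align*}
 \mathcal E&\le C(I+\lambda^2\mathcal V),\\
 \Big|\E'\!\int_{t_1}^\tau(\psi,\Pi U)\,ds\Big|
   &\le C(\lambda I+\lambda^2\mathcal V+\lambda\mathcal E),\\
 \Big|\E'\!\int_{t_1}^\tau(\psi,U\nabla^\pm U)\,ds\Big|
   &\le C(\lambda\mathcal V+\mathcal E).
\end{align*}
Here the terms containing $\mathfrak e$ contribute at most
$C\e\Lambda^2\le C\lambda I$. By \eqref{e:errors}, replacing $\chi^2B[Z]$ by
$B[U]$ changes $\mathcal B$ by at most $C\sigma^2\Lambda^2$. Insert the three
bounds into \eqref{e:B}, and recall that $|\alpha_\pm|\le3\sigma$,
$|\beta|\le3\sigma/\lambda$ and $\sigma\lambda=\e$. With \eqref{e:V}, this gives
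\[
 \mathcal B\le C(\e\mathcal V+\sigma I)\le C\kappa I .
\]
For small $\kappa_0$, the term $\mathcal B$ in $I$ is absorbed on the left.
\end{proof}

The passage to higher moments is the argument of the Garsia--Neveu lemma; see
\cite{LLP}.

\begin{proposition}\label{prop:moments}
Given $K$, $\bar T$ and an integer $n\ge2$, there are $\sigma_0,C>0$, depending
on nothing else, such that for $\sigma\le\sigma_0$ and
$0\le t_1\le t\le\e^{-2}\bar T$,
\[
 \Big\|\sup_{t_1\le s\le t}|N_s-N_{t_1}|\Big\|_{2n}+\|J_t-J_{t_1}\|_n^{1/2}
 \le C\big(\sigma+\e\sqrt{t-t_1}\big)^{1/2}(N_0+\Lambda).
\]
\end{proposition}

\begin{proof}
Take $[t_1,t_2]$ and $\kappa$ as in Lemma~\ref{lem:second}. Put
$J=J_{t_2}-J_{t_1}$ and $N^*=\Lambda+\sup_{[t_1,t_2]}N$. Since $J_s$ is
absolutely continuous and adapted,
\[
 \E J^n=n(n-1)\,\E\!\int_{t_1}^{t_2}\E[J_{t_2}-J_s|\F_s]\,(J_s-J_{t_1})^{n-2}\,dJ_s
 \le Cn\kappa\,\E\big[(N^*)^2J^{n-1}\big].
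\]
H\"older's inequality gives $\|J\|_n\le C\kappa\|N^*\|_{2n}^2$. We use
Burkholder's inequality in the form
\begin{equation}\label{e:burk}
 \big\|\sup|\mathcal M|\big\|_{2n}\le
 C_n\big(\|\langle\mathcal M\rangle\|_n^{1/2}
 +\|\sup|\Delta\mathcal M|\|_{2n}\big),
\end{equation}
valid for martingales started at zero \cite{LLP}. The jumps of $N$ are at most
$C\sigma N^*$, and its total drift is at most $C\kappa^2\Lambda$. Hence
\[
 \Big\|\sup_{[t_1,t_2]}|N-N_{t_1}|\Big\|_{2n}+\|J\|_n^{1/2}
 \le C\sqrt\kappa\,\|N^*\|_{2n}.
\]
If $\kappa$ is small in terms of $K$ and $n$, this implies
$\|N^*\|_{2n}\le2\|N_{t_1}+\Lambda\|_{2n}$. A bounded number of such intervals
covers $[0,t]$, and the proposition follows.
\end{proof}

\subsection{Tightness}

We now assume the hypotheses of Proposition~\ref{prop:tight} and take
$R=\sigma^{-1/2}$. All statements are meant far enough along the sequence. As in
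\cite{BBR}, we first treat a mollified field. Let $g$ be the probability on $\Z$
proportional to $e^{-2\lambda|y|}$, and set
\[
 \cP^\e_T(X)=\e^{-1}(g*p_t)(\e^{-1}X+vt),\qquad t=\e^{-2}T .
\]
For $T\le\bar T$ and $L=\sqrt{\sigma^2+T}$ we have
\begin{equation}\label{e:K12}
 |\cP^\e_T-\sP_T|\le\frac{C\sigma}T,\qquad
 \cP^\e_T(X)\le\frac CL\exp\Big(-\frac{|X|}{2L}-c\,(|X|\wedge R)^2\Big),
\end{equation}
with constants depending on $\bar T$. The first bound follows from
\eqref{e:hk1}. For the second, tilt both factors of $g*p_t$ and bound one in
$\ell^1$ and the other in $\ell^\infty$. This gives
$\cP^\e_T(X)\le CL^{-1}e^{Cb^2T-b|X|}$ for $0\le b\le1/\sigma$, and we choose
$b=1/(2L)+(|X|\wedge R)/(4C\bar T)$.

Given $a>0$ and $\bar T$, \eqref{e:hk3} provides an integer $T_1>\bar T$ such
that
\begin{equation}\label{e:K3}
 \cP^\e_{T_1-S}(X)\ge c\,e^{-aX^2}\qquad(S\le\bar T,\ |X|\le2R).
\end{equation}
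This bound holds with or without the factor $g$.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
\emph{Step 1: choice of $\Theta$.}
By \eqref{e:K3} without $g$, for $s\le\e^{-2}\bar T$,
\begin{equation}\label{e:firstmoment}
 \E[\cZ^\e_{T_1}(0)|\F_s]\ge
 c\,\e\sum_{|\e(x+vs)|\le2R}e^{-a\e^2(x+vs)^2}Z_s(x).
\end{equation}
The left side is a nonnegative martingale with bounded mean. Taking $s=0$ gives
\begin{equation}\label{e:tails}
 \limsup\int_{|X|\le2R}e^{-aX^2}\mu^\e(dX)<\infty\qquad\text{for all }a>0,
\end{equation}
and hence \eqref{e:growth}. Doob's inequality gives
$\P(\zeta\le\e^{-2}\bar T/2)\to0$ when $\Theta=e^{2aR^2}$. As $a$ and $\bar T$
are arbitrary, a diagonal argument provides $\Theta=e^{o(R^2)}$ for which
\begin{equation}\label{e:zeta}
 \e^2\zeta\to\infty\quad\text{in probability}.
\end{equation}
We fix this choice. For $s=\e^{-2}S$, let
$\mathcal U_S=\e\sum_yU_s(y)\delta_{\e(y+vs)}$. Its total mass is at most
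$2\Theta$.

\emph{Step 2: the mollified field.}
Given $(T,X)$, put $t=\e^{-2}T$ and $x=\e^{-1}X-vt$. Then
$\phi_s(y)=(g*p_{t-s})(y-x)$ is a $2$-weight. In macroscopic time, the
associated process $N$ is
\[
 N^{T,X}_S=\int\cP^\e_{T-S}(Y-X)\,\mathcal U_S(dY).
\]
For bounded $(T,X)$, \eqref{e:K12} gives
$\Lambda\le C\Theta\sigma^{-2}e^{-cR^2}\le\sigma$. Define
\[
 \hat\cZ_T(X)=N_T^{T,X}=(g*U_t)(x),\qquad m_T(X)=N_0^{T,X},\qquad
 \Xi=\hat\cZ-m .
\]
By \eqref{e:K12}, \eqref{e:tails} and vague convergence,
$m_T(X)\to\sP_T*\mu(X)$ locally uniformly on $\{T>0\}$. If $\cZ^\e_0$ converges
in $C(\R)$, this holds locally uniformly on $\{T\ge0\}$. Indeed, $m_T(X)$ is an
average of $\chi Z_0$, and by \eqref{e:K12} and \eqref{e:tails} the region
$|Y-X|>\kappa$ is negligible as $L\to0$, for each fixed $\kappa>0$.

From now on $(T,X)$ ranges over a compact rectangle on which $m$ converges
uniformly. By Proposition~\ref{prop:moments}, for every $n$ and $S\le T$,
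\begin{equation}\label{e:Ninc}
 \Big\|\sup_{S\le S'\le T}|N^{T,X}_{S'}-N_S^{T,X}|\Big\|_n
 \le C\big(\sigma+\sqrt{T-S}\big)^{1/2}\big(m_T(X)+\sigma\big),
\end{equation}
where $C$ depends only on $n$ and an upper bound $\bar T$ for $T$.

\emph{Step 3: increments.}
Let $T\le T'$ and $d=|T-T'|+|X-X'|\le1$. We claim that
\begin{equation}\label{e:holder}
 \|\Xi_T(X)-\Xi_{T'}(X')\|_n\le C(\sigma+d)^{1/16}.
\end{equation}
Put $H=(\sigma+d)^{1/4}$. If $T\le H$, apply \eqref{e:Ninc} with $S=0$ to each
term. Otherwise let $S=T-H$. By \eqref{e:Ninc}, replacing $\hat\cZ_T(X)$ and
$\hat\cZ_{T'}(X')$ by $N_S^{T,X}$ and $N_S^{T',X'}$ costs at most $CH^{1/4}$. For
$|Y|\le2R$, \eqref{e:K12} gives
\[
 |\cP^\e_{T-S}(Y-X)-\cP^\e_{T'-S}(Y-X')|
 \le C\min\big(H^{5/2},H^{-1/2}e^{-cY^2}\big)\le CHe^{-cY^2/2}.
\]
The region $|Y|>2R$ contributes at most $C\Theta\sigma^{-1}e^{-cR^2}\le\sigma$ to
the integral against $\mathcal U_S$. By \eqref{e:K3}, for a suitable $T_1$,
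\[
 |N_S^{T,X}-N_S^{T',X'}|\le CH\,N_S^{T_1,0}+\sigma .
\]
This has $L^n$ norm at most $CH$, by \eqref{e:Ninc} at the point $(T_1,0)$. The
same kernel bound holds with $0$ in place of $S$, so
$|m_T(X)-m_{T'}(X')|\le CH$. This proves \eqref{e:holder}.

\emph{Step 4: tightness of $\hat\cZ$.}
Distinct points of the grid $\sigma^4\Z^2$ satisfy
$(\sigma+d)^{1/16}\le Cd^{1/64}$. By Kolmogorov's criterion, the bilinear
interpolation of $\Xi$ from this grid is tight among continuous functions.

Consider a cell $T-\sigma^4\le T'\le T$, $|X'-X|\le\sigma^4$. Let $t',x'$ be the
microscopic coordinates of $(T',X')$, and let $u=t-t'$. Then
\[
 N^{T,X}_{T'}=\sum_yp_u(y)\,(g*U_{t'})\big(x'+\e^{-1}(X-X')+y-vu\big).
\]
The logarithm of $g*U_{t'}$ is $C\lambda$-Lipschitz, and $\lambda^2u\le\sigma^2$.
Hence $N^{T,X}_{T'}=(1+O(\sigma))\hat\cZ_{T'}(X')$, with a deterministic error
bound. By \eqref{e:Ninc}, the oscillation of $\hat\cZ$ on the cell has $L^n$ norm
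at most $C\sqrt\sigma$. There are $O(\sigma^{-8})$ cells, so for $n>16$ the
largest oscillation tends to zero in $L^n$. Therefore $\hat\cZ$ is uniformly
close in probability to a tight sequence of continuous fields. Its limit points
satisfy \eqref{e:limitbound}, by \eqref{e:Ninc} with $S=0$ and Fatou's lemma.

\emph{Step 5: removing the mollifier.}
Write $\hat U=g*U$. The kernel $g$ is a resolvent kernel:
\[
 U=\hat U-(4\sinh^2\lambda)^{-1}(\nabla^++\nabla^-)\hat U .
\]
Fix $\kappa\in(0,\frac12)$, and let $l=\lceil\kappa/\lambda\rceil$ and
$\mathfrak t(y)=l^{-2}(l-|y|)_+$. Then
\[
 \mathfrak t*U(x)=\hat U(x)
 -\frac{\hat U(x+l)+\hat U(x-l)-2\hat U(x)}{4l^2\sinh^2\lambda}.
\]
The denominator is at least $4\kappa^2$, and $\e l\to0$. By Step 4,
$\mathfrak t*U-\hat U\to0$ in probability, uniformly on our rectangles. Finally,
\eqref{e:onesided} gives
\[
 (1-2\kappa)\,\mathfrak t*Z(x-l+1)\le Z(x)\le
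 (1-2\kappa)^{-1}\,\mathfrak t*Z(x+l-1).
\]
By \eqref{e:zeta}, $U=Z$ on any fixed rectangle with probability tending to one.
As $\kappa$ is arbitrary, $\cZ^\e-\hat\cZ\to0$ in probability, uniformly on our
rectangles.
\end{proof}

\section{Identification of the limit, proof of Proposition~\ref{prop:limit}}
\label{sec:limit}

We verify a martingale problem, as in \cite{BG}, keeping $R$ and $\Theta$ as
above. Fix $\varphi\in C_c^\infty(\R)$ and $0<T_0<T$. Put
$\varphi_s(x)=\varphi(\e(x+vs))$, $t_0=\e^{-2}T_0$ and $t=\e^{-2}T$. Eventually
$\chi=1$ near the support of $\varphi$, and then
\[
 \mathcal M^\e_T=\e(\varphi_t,U_t)-\e(\varphi_{t_0},U_{t_0})
 -\e\int_{t_0}^t(\cD\varphi_s,U_s)\,ds
\]
is a martingale with bracket
$\e^2\int_{t_0\wedge\zeta}^{t\wedge\zeta}(\varphi_s^2,B[Z_s])\,ds$.

\begin{lemma}\label{lem:key}
Both $\mathcal M^\e_T$ and $\langle\mathcal M^\e\rangle_T$ are bounded in every
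$L^n$, and
\[
 \langle\mathcal M^\e\rangle_T-\e^3\int_{t_0}^t(\varphi_s^2,Z_s^2)\,ds\to0
 \quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:K3}, $\e|\varphi_s|$ is at most a constant times the weight attached
to $(T_1,0)$. Proposition~\ref{prop:moments} and \eqref{e:burk} give the first
assertion.

Let $\psi=\varphi_s^2$, so that $\nabla^\pm\psi=O(\e)$ and $\cD\psi=O(\e^2)$. Near
the support of $\psi$ and before $\zeta$, we have $Z\le C\,g*U$ by
\eqref{e:mass}. By \eqref{e:Ninc}, the right side has bounded moments for
$t_0\le s\le t$. Integrate \eqref{e:ito1} over $[t_0,t\wedge\zeta]$ on the event
$\{t_0<\zeta\}$, take expectations, and drop the terminal term, which has a
favourable sign. This gives
\[
 \sum_\pm r_\pm\,\E\int_{t_0\wedge\zeta}^{t\wedge\zeta}
 \big(\psi,(\nabla^\pm Z)^2\big)\,ds\le C\e^{-2}.
\]
We apply this with a test function equal to $1$ near the support of $\varphi$.
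Write $O_\P(a)$ for a sequence whose ratio to $a$ is tight. By \eqref{e:zeta},
the integral over $[t_0,t]$ of $\sum_x(\nabla^\pm Z)^2$, summed near the support
of $\psi$, is $O_\P(\e^{-2})$. By Proposition~\ref{prop:tight}, the supremum of
$Z$ over the same region is $O_\P(1)$. Hence \eqref{e:id0} and summation by parts
give
\[
 \int_{t_0}^t(\psi,Z\nabla^\pm Z)\,ds=O_\P(\e^{-2}).
\]
Next integrate \eqref{e:ito2} over $[t_0,t]$. The boundary terms and the terms
with $\cD\psi$ and $\nabla^-\psi$ are all $O_\P(\e^{-1})$. The martingale is
\[
 \int_{t_0}^t\sum_x\big(\psi(x)Z_{s-}(x+1)+\psi(x-1)Z_{s-}(x-1)\big)\,dM_s(x).
\]
Its bracket is $O_\P(\e^{-2})$, so it is $O_\P(\e^{-1})$ as well. Therefore
\[
 \int_{t_0}^t(\psi,\Pi Z)\,ds=O_\P(\e^{-1}).
\]
By \eqref{e:B}, the difference in the lemma is
$O_\P(|\alpha_+|+|\alpha_-|+\e|\beta|)=O_\P(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
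We have $\cD\varphi_s(x)=\frac12\e^2\varphi''(\e(x+vs))+O(\e^3)$. By
Lemma~\ref{lem:key} and \eqref{e:zeta}, for any limit point $\sZ$ the process
\[
 \int\varphi\,\sZ_T\,dX-\int\varphi\,\sZ_{T_0}\,dX
 -\frac12\int_{T_0}^T\!\!\int\varphi''\sZ_S\,dX\,dS,\qquad T\ge T_0,
\]
is a continuous martingale in the filtration of $\sZ$, with bracket
$\int_{T_0}^T\int\varphi^2\sZ_S^2\,dX\,dS$. These martingales define an orthogonal
martingale measure $\mathscr M$ on $(0,\infty)\times\R$ with intensity $\sZ^2$.
Following \cite{KS}, take an independent white noise $W'$ and put
$dW=\one_{\sZ>0}\sZ^{-1}d\mathscr M+\one_{\sZ=0}\,dW'$. Then $W$ is a white noise
and $d\mathscr M=\sZ\,dW$.

By \eqref{e:growth} and \eqref{e:limitbound}, $\|\sZ_S(Y)\|_2\le C_ae^{aY^2}$ on
$[T_0,T]$ for every $a>0$. We may therefore use $\sP_{T-S}(X-\cdot)$ as a test
function, which gives
\[
 \sZ_T=\sP_{T-T_0}*\sZ_{T_0}+\int_{T_0}^T\sP_{T-S}*(\sZ_S\,dW_S).
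\]
By \eqref{e:limitbound}, the first term differs from $\sP_T*\mu$ by at most
$CT_0^{1/4}\sP_T*\mu$ in $L^2$. Letting $T_0\to0$ yields \eqref{e:mild}.

It remains to recall why this determines the law of $\sZ$. Bounding the density
of a Brownian bridge by its maximum gives
\[
 \sP_{T-S}^2*(\sP_S*\mu)^2\le
 \Big(\frac{T}{2\pi S(T-S)}\Big)^{1/2}(\sP_T*\mu)^2 .
\]
Iterating this inequality shows that the Picard scheme for \eqref{e:mild}
converges in the norm $\sup_{T\le\bar T,X}\|\sZ_T(X)\|_2/\sP_T*\mu(X)$, and that
any solution of finite norm equals its limit. Our limit point has finite norm by
\eqref{e:limitbound}. If $\mu=0$, then \eqref{e:limitbound} gives $\sZ=0$
directly.
\end{proof}

\section{Sharpness, proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of (a)]
Suppose that $\sigma\ge c>0$ along a subsequence, and let $f=\cZ^\e_T$. If
$\lambda<\frac12$, then \eqref{e:onesided} gives $f'\ge-2f/c$. If
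$\lambda\ge\frac12$, then $f$ is nonnegative and piecewise affine, with pieces of
length $\e\ge c/2$. In either case, the total variation of $f$ on $[0,1]$ is at
most $C\int_{-1}^2f$. This property is closed in $C(\R)$, so $\sZ_T$ has it almost
surely.

Condition on a value $\mu\neq0$. The total variation of $\sZ_T$ on $[0,1]$ is then
square integrable. By continuity and dominated convergence,
\begin{equation}\label{e:QV}
 \sum_{i=1}^n\E\big(\sZ_T(\tfrac in)-\sZ_T(\tfrac{i-1}n)\big)^2\to0
 \qquad(n\to\infty).
\end{equation}
On the other hand, $\E\sZ_S(Y)^2\ge(\sP_S*\mu(Y))^2\ge c$ for $S\in[T/2,T]$ and
$|Y|\le2$. By It\^o's isometry in \eqref{e:mild}, for large $n$ each term in
\eqref{e:QV} is at least
\[
 c\int_0^{n^{-2}}\!\!\int_{|Y|\le1/n}
 \big(\sP_S(Y+\tfrac1n)-\sP_S(Y)\big)^2dY\,dS=\frac{c'}n .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Here $\sigma\to0$, and $|\nabla^+\log Z_0|\le K\lambda$ for a constant $K$.
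Condition on $h_0$ and fix the parameters. Apply Proposition~\ref{prop:moments}
with
\[
 \phi_t(y)=\lambda e^{-(K+2)\lambda|y-x|},\qquad \Theta=e^{(K+1)R/\sigma},
\]
and let $R\to\infty$. Then $\Lambda\to0$. By \eqref{e:Gamma},
$\E\sup_{s\le t+1}Z_s(y)=O(e^{K\lambda|y|})$ as $|y|\to\infty$, so
$\P(\zeta\le t)\to0$. Fatou's lemma and \eqref{e:mass} now give, for
$t\le\e^{-2}\bar T$ and small $\sigma$,
\[
 \|Z_t(x)\|_2\le C\|(\phi_t,Z_t)\|_2\le C(\phi_t,P_tZ_0)\le CP_tZ_0(x),
\]
where $C$ depends only on $K$ and $\bar T$. By the Paley--Zygmund inequality,
\[
 \P\big(\cZ^\e_T(0)\ge\tfrac12\E[\cZ^\e_T(0)|h_0]\ \big|\ h_0\big)\ge c .
\]
Since $\cZ^\e_T(0)$ is tight, condition (ii) of Definition~\ref{def:adm} follows.

By \eqref{e:firstmoment} at $s=0$, the measures $\mu^\e$ are then vaguely tight.
If $\mu$ is a subsequential limit, Theorem~\ref{thm:main} shows that the limit of
$\cZ^\e$ solves the SHE from $\mu$. By \eqref{e:limitbound}, applied conditionally
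on $\mu$, we have $\sZ_T(X)\,dX\to\mu$ vaguely in probability as $T\to0$. All
subsequential limits $\mu$ therefore have the same law, which gives (i).
\end{proof}

\section{ASIP($q,k$) on $\Z$, proof of Theorem~\ref{thm:exist}}\label{sec:exist}

In this section $q$ and $\theta$ are fixed, constants may depend on them, and time
is not rescaled. We control the influence of distant sites on the right by first
moments. On the left we find bonds that are never crossed, in the spirit of Harris
\cite{Har}.

Put $G_t(x)=q^{-2h_t(x)}$, which is nondecreasing in $x$, and
$G_t^*(x)=\sup_{s\le t}G_s(x)$. By \eqref{e:ratesab}, the rates at $x$ satisfy
\begin{equation}\label{e:C0}
 c^\pm\le C_0\,G(x+1)/G(x).
\end{equation}
Let $\Gamma_t(x)=\sum_{y\ge0}\frac{t^y}{y!}G_0(x+y)$. It is finite by
\eqref{e:Omega}, and
\[
 \partial_t\Gamma_t(x)=\Gamma_t(x+1),\qquad
 \sum_{x\ge0}\frac{u^x}{x!}\Gamma_t(x)=\Gamma_{t+u}(0).
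\]
The system $h^{a,b}$ is a finite Markov chain. For it, \eqref{e:C0} gives
$\E G_t^*(x)\le G_0(x)+C_1\int_0^t\E G_s^*(x+1)\,ds$ with $C_1=q^{-2}C_0$. By
downward induction from $x=b$,
\begin{equation}\label{e:Gamma}
 \E G_t^*(x)\le\Gamma_{C_1t}(x).
\end{equation}
By Fatou's lemma, this bound passes to all the limits constructed below.

\begin{lemma}\label{lem:right}
Let $h,h'$ be adapted processes of height functions, started from $h_0$, that
follow the rule of Definition~\ref{def:model} at all sites in $(a,b)$. Let
$\varsigma$ be the first time that either of them moves at $a$, and let $\tau_x$
be the first time that they differ somewhere in $(a,x]$. Then, for $a<x<b$,
\[
 \P(\tau_x\le t\wedge\varsigma)\le
 \frac{(Ct)^{b-x}}{(b-x)!}\cdot\frac{\E G_t^*(b)+\E (G')_t^{*}(b)}{G_0(a)} .
\]
\end{lemma}

\begin{proof}
If $\tau_x\le t\wedge\varsigma$, then $\tau_{x+1}<\tau_x$. Otherwise the two
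processes would make the same move at time $\tau_x$. Consider
\[
 \Phi_s(x)=(G+G')_{s\wedge\varsigma}(x)\,\one\{\tau_x\le s\wedge\varsigma\}.
\]
It starts from zero, and it can increase only when $h(x)$ or $h'(x)$ jumps at a
time $s\in(\tau_{x+1},\varsigma]$. A jump of $h(x)$ accounts for an increase of at
most $2q^{-2}G_{s-}(x)$, and likewise for $h'$. This is also true at $s=\tau_x$,
where $G_{s-}(x)=G'_{s-}(x)$. By \eqref{e:C0},
\[
 \E\Phi_t(x)\le C\int_0^t\E\Phi_s(x+1)\,ds .
\]
Iterate up to the site $b$, and note that $\Phi_t(x)\ge G_0(a)$ on
$\{\tau_x\le t\wedge\varsigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $h^{a,b}$ and $h^{a,b+1}$, the bound in Lemma~\ref{lem:right} is summable in
$b$, by \eqref{e:Gamma}. Hence $h^{a,b}$ almost surely stabilizes on bounded
space-time sets as $b\to\infty$. The limit $h^a$ follows the rule at all $x>a$ and
is frozen elsewhere.

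Fix $t$. Call $a$ \emph{blocking} if neither $\mathcal N_a^+$ nor
$\mathcal N_a^-$ has a point $(s,y)$ with $s\le t$ and
$y<C_0G^a_{s-}(a+1)/G_0(a)$. We show that there are blocking sites arbitrarily far
to the left.

By \eqref{e:Omega}, there is $\kappa>0$ such that $G_0(x)e^{-\kappa x}$ is
unbounded as $x\to-\infty$. Let $0>a_1>a_2>\cdots$ be its record points, so that
$G_0(x)\le e^{\kappa(x-a_i)}G_0(a_i)$ for $a_i\le x\le0$. Treating the cases
$a_i+1+y\le0$ and $a_i+1+y>0$ separately, and using monotonicity, we get
\[
 \frac{G_0(a_i+1+y)}{G_0(a_i)}\le e^{\kappa(y+1)}\frac{G_0(y)}{G_0(0)}
 \qquad(y\ge0).
\]
By \eqref{e:Gamma}, the variables $I_i=\int_0^tG_s^{a_i}(a_i+1)\,ds/G_0(a_i)$
therefore have bounded means. Fatou's lemma gives $\liminf_iI_i<\infty$ almost
surely. Let $\mathcal G_i$ be generated by the Poisson processes at the sites
$x>a_i$. The event that $a_i$ is blocking lies in $\mathcal G_{i+1}$, and its
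conditional probability given $\mathcal G_i$ is $e^{-2C_0I_i}$. These
probabilities have infinite sum. By L\'evy's conditional Borel--Cantelli lemma,
infinitely many $a_i$ are blocking, almost surely.

Let $h'$ be either a regular solution on $\Z$, or $h^a$ with $a\le a_i$. Apply
Lemma~\ref{lem:right} to $h'$ and $h^{a_i}$ with left endpoint $a_i$, and let
$b\to\infty$. The two agree to the right of $a_i$ until $h'(a_i)$ first moves. If
$a_i$ is blocking, \eqref{e:C0} rules out such a move during $[0,t]$. Thus
\begin{equation}\label{e:block}
 h'=h^{a_i}\ \text{ on }[0,t]\times[a_i,\infty)\qquad
 \text{whenever $a_i$ is blocking.}
\end{equation}
It follows that $h^a$ stabilizes as $a\to-\infty$. The limit $h$ is a solution,
and it is regular by \eqref{e:Gamma}. By \eqref{e:block}, every regular solution
equals $h$.

The same comparison applies to $h^{a,b}$ with $a\le a_i$. It gives \eqref{e:block}
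at any given site outside an event whose probability tends to zero as
$b\to\infty$, uniformly in $a$. A long enough finite list of the $a_i$ to the left
of that site contains a blocking site with probability close to one. This proves
the approximation statement.

Finally, $h_s\in\Omega$ for all $s\le t$. The second condition in \eqref{e:Omega}
follows from regularity. The first holds because $h_s(a_i)=h_0(a_i)$ at blocking
sites, and $G_0(0)e^{\kappa a_i}\le G_0(a_i)\le G_0(0)$. Conditionally on the past
up to time $s$, the process $h_{s+\cdot}$ is a regular solution started from $h_s$
and driven by the shifted Poisson processes. Uniqueness gives the Markov property.
\end{proof}

\end{document}
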